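\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\mc}{\mathcal}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The directional derivative of the dimension at $-2$]
{A short proof of Jaksztas' formula for the directional derivative of
the Hausdorff dimension of quadratic Julia sets at $-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37F44, Secondary 37F35}
\keywords{Hausdorff dimension, Julia set, conformal measure, Harnack inequality}

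\begin{abstract}
Write $d(\de)$ for the Hausdorff dimension of the Julia set of $z^2-2+\de$.
Jaksztas determined the asymptotics of the derivative of $d$ along every ray
ending at $0$, other than the positive half-line.

We give a short proof of his theorem. A weighted conformal measure expresses
$2^{d-1}$ as the integral of an explicit function, and this yields the
first-order expansion of $d$ itself. Harnack's inequality then shows that the
expansion can be differentiated.
\end{abstract}

\maketitle

\section{Introduction}

For $\de\in\C$ consider the polynomial
$$f_\de(z)=z^2-2+\de.$$
The points with bounded orbit form its \emph{filled-in Julia set} $\mc K_\de$.
The \emph{Julia set} is $\mc J_\de=\partial\mc K_\de$, and $d(\de)$ stands for
the Hausdorff dimension of $\mc J_\de$. In this parametrization the Mandelbrot
set is $\mc M=\{\de:0\in\mc K_\de\}$. Its tip is the Chebyshev parameter
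$\de=0$, where $\mc J_0=[-2,2]$.

Outside $\mc M$ the function $d$ is real-analytic \cite{Ru}. Its boundary value
at the tip was found by J.~Rivera-Letelier \cite{RL}, and the rate of
convergence on the real axis by A.~Fan, Y.~Jiang and J.~Wu \cite{FJW}.

\medskip\noindent
\textbf{Theorem R-L.} \emph{For some $C_0>0$, all small $\de\ne0$ with
$\re\de\le0$ or $|\im\de|>C_0|\re\de|^{3/2}$ lie outside $\mc M$, and
$d(\de)\to1$ as $\de\to0$ through such parameters.}

\medskip\noindent
\textbf{Theorem FJW.} \emph{As $\de\to0$ in $\R^-$, the ratio
$(1-d(\de))/\sqrt{|\de|}$ stays between two positive constants.}

\medskip
L.~Jaksztas \cite{J} obtained a far more precise result. Denote by
$g'_v(z)=\frac{d}{dh}g(z+hv)|_{h=0}$, with $h$ real, the derivative of a
function $g$ in the direction $v$. Put
\begin{equation}\label{eq:Omega}
\Omega_{-2}(\alpha)=\frac{1}{\sqrt6\,\pi\log2}
\Big(\cos\alpha-\frac12\sqrt{\sin\alpha}\int_\alpha^\pi\sqrt{\sin\beta}\,d\beta\Big),
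\qquad 0<\alpha\le\pi,
\end{equation}
and extend this function to $(0,2\pi)$ by the rule
$\Omega_{-2}(2\pi-\alpha)=\Omega_{-2}(\alpha)$. Our purpose is to give a short
proof of his theorem.

\begin{thm}[Jaksztas]\label{thm:main}
Let $\alpha\in(0,2\pi)$ and $v=e^{i\alpha}$. Then
$$\lim_{t\to0^+}\sqrt t\,d'_v(tv)=\Omega_{-2}(\alpha).$$
\end{thm}

In \cite{J} the derivative is estimated directly, and information on $d$ follows
by integration. We go in the opposite direction, and first prove the following
statement in the sectors
$$S_a=\{te^{i\alpha}:t>0,\ a\le\alpha\le2\pi-a\},\qquad 0<a<\pi.$$

\begin{thm}\label{thm:exp}
Let $0<a<\pi$. All sufficiently small $\de\in S_a$ lie outside $\mc M$, and
$$d(\de)=1+2\,\Omega_{-2}(\arg\de)\sqrt{|\de|}+o\big(\sqrt{|\de|}\big)$$
uniformly as $\de\to0$ in $S_a$.
\end{thm}

\noindent
\textbf{Remark. The positive direction.}
N.~Dobbs, J.~Graczyk and N.~Mihalache proved a square-root lower bound for
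$d-1$ on $\R^+$ in \cite{DGM1}. In \cite{DGM2} they used induced box mappings
to show that $2\Omega_{-2}(0^+)$ is the lower limit of
$(d(\de)-1)/\sqrt{|\de|}$ in a cusp around $\R^+$, which confirms a conjecture
from \cite{J}. Near $0$ this cusp misses every sector $S_a$, and our argument
does not apply in it.

\medskip
The proof has two parts. In the first one we weight the conformal measure so
that $2^{d-1}$ becomes the integral of an explicit function $\rho$, see
\eqref{eq:key}. This function is close to $1$ except near one end of the Julia
set. The distribution of the measure there is read off from a doubling
inequality for a function of one real variable, and Theorem~\ref{thm:exp}
follows. In the second part we use the fact that $1/d$ is touched from above by
a harmonic function at each parameter outside $\mc M$. After rescaling, these
functions form a normal family, so their derivatives converge.

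In this way we avoid the main technical steps of \cite{J}: the control of the
postcritical set and of cylinders, the convergence of invariant densities, and
all estimates of the velocity of the holomorphic motion. We use no result of
\cite{J}, nor Theorems R-L and FJW. From dynamics we need only the four
classical facts listed in Section~\ref{sec:formalism}.

Several ingredients are borrowed. The weight comes from the metric
$|dx|/\sqrt{|1-x^2|}$ of Ulam and von Neumann \cite{UvN}, which Y.~Jiang
\cite{Ji} applied to real Cantor sets near the Chebyshev map. Enclosing the
Julia set in an ellipse goes back to \cite{BVZ}, and is also done in
\cite{J,DGM2}. That the answer is decided at distance $\sqrt{|\de|}$ from the
critical point is the guiding idea of \cite{J}. The harmonic majorants of $1/d$
are due to T.~Ransford \cite{Ra}; see \cite{FRY} for their use together with
Harnack's inequality.

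Notation: $\arg$ takes values in $[0,2\pi)$ and $\Arg$ in $(-\pi,\pi]$. In
Sections~\ref{sec:julia}--\ref{sec:integral} the number $a$ is fixed and
$\de\in S_a$ is sufficiently small. The letter $C$ denotes positive constants
depending only on $a$, and $o(1)$ refers to $\de\to0$ in $S_a$.

\section{Thermodynamic formalism}\label{sec:formalism}

If $\de\notin\mc M$, then $f_\de$ is hyperbolic, $\mc K_\de=\mc J_\de$ and
$0<d(\de)\le2$. The following facts are standard.

\begin{enumerate}
\item[(A)] The function $d$ is real-analytic on $\C\setminus\mc M$ \cite{Ru}.

\item[(B)] The set $\mc J_\de$ carries a Borel probability measure $\omega$, the
\emph{conformal measure}, such that
$\omega(f_\de(X))=\int_X|f_\de'|^{d(\de)}d\omega$ for each Borel set
$X\subset\mc J_\de$ on which $f_\de$ is injective. Every disc of radius $t$ has
measure at most $c_\de t^{d(\de)}$, for some constant $c_\de$
(\cite{Su}, \cite[Chapter 9]{PU}).

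\item[(C)] The number $d(\de)$ is the maximum of $h_\mu/\chi_\mu$ over the
$f_\de$-invariant probability measures $\mu$ on $\mc J_\de$. Here $h_\mu$ is the
entropy and $\chi_\mu=\int\log|f_\de'|\,d\mu>0$. This is Bowen's formula
combined with the variational principle \cite{PU}.

\item[(D)] If $D\subset\C\setminus\mc M$ is an open disc and $\de_0\in D$, then
there are homeomorphisms $\vp_\de:\mc J_{\de_0}\to\mc J_\de$, $\de\in D$,
conjugating $f_{\de_0}$ to $f_\de$, with $\vp_{\de_0}=\mathrm{id}$. The map
$(\de,z)\mapsto\vp_\de(z)$ is continuous, and it is holomorphic in $\de$
\cite{MSS}.
\end{enumerate}

\begin{lem}[cf.\ \cite{Ra}]\label{lem:harm}
For $D$ and $\de_0$ as in \textup{(D)} there is a harmonic function $u$ on $D$
with $u\ge1/d$ and $u(\de_0)=1/d(\de_0)$.
\end{lem}

\begin{proof}
Let $\mu$ attain the maximum in (C) for $\de_0$. Then $h_\mu>0$. Since
$\vp_\de$ omits $0$, the function
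$$u(\de)=\frac1{h_\mu}\int\log|2\vp_\de(z)|\,d\mu(z)$$
is harmonic. The $f_\de$-invariant measure $(\vp_\de)_*\mu$ has entropy $h_\mu$
and exponent $h_\mu u(\de)$, so both claims follow from (C).
\end{proof}

\section{The Julia set near the Chebyshev parameter}\label{sec:julia}

Let $\ve=\de/3+O(\de^2)$ be the small root of $\ve(3-\ve)=\de$, and put
$$r=|\ve|,\qquad p=2-\ve.$$
Then $p$ is a fixed point of $f_\de$. The substitution $z=px$ turns $f_\de$
into $F(x)=px^2+1-p$, for which
\begin{equation}\label{eq:F}
1-F(x)=p(1-x)(1+x),\qquad 1+F(x)=px^2+\ve.
\end{equation}
The filled-in Julia set $K=p^{-1}\mc K_\de$ of $F$ is compact, completely
invariant and symmetric about $0$. Write $E(x)=|1-x|+|1+x|$.

\begin{lem}\label{lem:geom}
Every $x\in K$ satisfies:
\begin{enumerate}
\item $2\le E(x)\le2+r$ and $|\im x|\le2\sqrt r$;
\item $|\Arg(1-x)|\le C\sqrt r\log(1/r)$, provided $|1-x|\ge r^2$;
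\item $|1-x-\ve|\ge C^{-1}(|1-x|+r)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Clearly $E\ge2$. Let $E$ attain its maximum $2+m$ over $K$ at $x$. We have
$|1-x^2|+|x|^2=\frac12E(x)^2-1\ge1+2m$. As $|p|\ge2-r\ge3/2$, \eqref{eq:F} gives
$$2+m\ge E(F(x))\ge|p|(1+2m)-r\ge2-2r+3m.$$
Thus $m\le r$. The ellipse $\{E\le2+r\}$ has semi-minor axis
$\sqrt{r+r^2/4}\le2\sqrt r$.

(2) Put $x_k=F^k(x)$. While $\re x_k\ge0$, we have
$|1-x_{k+1}|\ge\frac32|1-x_k|$ by \eqref{eq:F}. Since $|1-x_k|\le3$ for all $k$,
there is a first $n$ with $\re x_n<0$, and $n\le C\log(1/r)$. Now
$$1-x=(1-x_n)\prod_{k=0}^{n-1}\frac1{p\,(1+x_k)}.$$
Each of the numbers $1-x_n$, $p$, $1+x_k$ occurring here has real part at least
$1$ and imaginary part of modulus at most $2\sqrt r$. Hence
$|\Arg(1-x)|\le2(2n+1)\sqrt r$.

(3) This is clear if $|1-x|<r^2$. Otherwise, by (2), the angle between $1-x$ and
$\ve$ is at least $a/4$, and so $|1-x-\ve|\ge\sin(a/8)(|1-x|+r)$.
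\end{proof}

By (3) and symmetry, the critical value $F(0)=\ve-1$ is not in $K$. Therefore
$\de\notin\mc M$, and $K$ is the Julia set of $F$.

As a substitute for $\arccos$, define $\theta:K\to[0,\pi]$ by
\begin{equation}\label{eq:theta}
\sin^2\frac{\theta(x)}2=\frac{|1-x|}{E(x)},\qquad
\cos^2\frac{\theta(x)}2=\frac{|1+x|}{E(x)}.
\end{equation}
Observe that $\theta(-x)=\pi-\theta(x)$ and $|1-x|\ge2\theta(x)^2/\pi^2$. The
map $F$ nearly doubles this angle.

\begin{lem}\label{lem:double}
There is $\la=1+C\sqrt r$ such that
$$2\la^{-1}\theta(x)\le\theta(F(x))\le2\la\,\theta(x)
\qquad\text{whenever $x\in K$ and $\theta(x)\le\pi/2$.}$$
\end{lem}

\begin{proof}
The numbers $\beta=\theta(F(x))/2$ and $\gamma=\theta(x)$ lie in $[0,\pi/2]$. By
\eqref{eq:F}, \eqref{eq:theta} and Lemma~\ref{lem:geom}(1),
$$\sin^2\beta=\frac{|p|\,|1-x^2|}{E(F(x))}
=\frac{|p|\,E(x)^2}{4E(F(x))}\sin^2\gamma=(1+O(r))\sin^2\gamma.$$
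Consequently
$$\sin^2(\beta-\gamma)\le|\sin(\beta-\gamma)|\sin(\beta+\gamma)
=|\sin^2\beta-\sin^2\gamma|\le Cr\gamma^2,$$
and $|\beta-\gamma|\le C\sqrt r\,\gamma$.
\end{proof}

\section{The weighted conformal measure}\label{sec:measure}

Write $d=d(\de)$, and transport the measure $\omega$ of (B) to $K$, keeping its
name. Conformality means that for Borel functions $\psi\ge0$
\begin{equation}\label{eq:conf}
\int\psi\,d\omega=\int\sum_{F(x)=w}\psi(x)|F'(x)|^{-d}\,d\omega(w).
\end{equation}
The choice $\psi=|F'|^d$ gives $2\le\max_K|F'|^d\le8^d$. Thus $d\ge1/3$.

By the bound on discs in (B), $\omega$ has no atoms and $|1-x^2|^{-d/2}$ is
integrable. So we may define a probability measure on $K$ by
$$d\nu(x)=\mathrm{const}\cdot|1-x^2|^{-d/2}\,d\omega(x).$$
If $w=F(x)$, then $|1-x^2|\,|F'(x)|^2=4|1-w|\,|1+w-\ve|$ by \eqref{eq:F}. Hence
\eqref{eq:conf} becomes
\begin{equation}\label{eq:nu}
\int\psi\,d\nu=2^{-d}\int\rho(w)\sum_{F(x)=w}\psi(x)\,d\nu(w),
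\qquad \rho(w):=\Big|\frac{1+w}{1+w-\ve}\Big|^{d/2}.
\end{equation}
In particular $\nu$ is invariant under $x\mapsto-x$. Taking $\psi=1$ we obtain
the identity on which the proof rests:
\begin{equation}\label{eq:key}
2^{d-1}-1=\int(\rho-1)\,d\nu.
\end{equation}
As $d\le2$, we have $|y^{d/2}-1|\le|y-1|$ for $y\ge0$. Together with
Lemma~\ref{lem:geom}(3) this gives
\begin{equation}\label{eq:rho}
|\rho(-x)-1|\le\frac r{|1-x-\ve|}\le\frac{Cr}{r+\theta(x)^2},\qquad x\in K.
\end{equation}

Next we show that $\theta$ is almost uniformly distributed, down to the scale
$r$. Put $G(t)=\nu\{\theta<t\}$ for $t\ge0$.

\begin{prop}\label{prop:G}
We have $d\to1$, and $G(t)=(1+o(1))\,t/\pi$ uniformly for $r\le t\le\pi$.
\end{prop}

\begin{proof}
Let $0<t\le\pi/2$. The preimages of $w\in K$ are $\pm x$, where
$\theta(x)\le\pi/2\le\theta(-x)$, so at most one of them lies in $\{\theta<t\}$.
By Lemma~\ref{lem:double}, one does if $\theta(w)<2t/\la$, and none does if
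$\theta(w)\ge2\la t$. Applying \eqref{eq:nu} to the indicator of $\{\theta<t\}$,
we get
\begin{equation}\label{eq:one}
\int_{\{\theta<2t/\la\}}\rho\,d\nu\le2^dG(t)\le\int_{\{\theta<2\la t\}}\rho\,d\nu.
\end{equation}

\emph{Step 1. Passing to the large scale.}
If $t\le1$, both domains of integration lie in $\{\theta\le3\}$. There
$\rho=1+O(r)$ by \eqref{eq:rho}, so that $\la^{-1}\le\rho\le\la$. Therefore
$$\la^{-1}G(2t/\la)\le2^dG(t)\le\la\,G(2\la t),\qquad0<t\le1.$$
Given $t\in[r,1]$, choose $n\ge0$ with $\tau:=2^nt\in(\frac12,1]$. Then
$n\le\log_2(1/r)$, and so $\la^n=1+o(1)$ uniformly in $t$. In particular
$(2\la)^kt\le1$ for $k<n$, and we may iterate $n$ times:
\begin{equation}\label{eq:many}
\la^{-n}G(\la^{-n}\tau)\le2^{nd}G(t)\le\la^nG(\la^n\tau).
\end{equation}

\emph{Step 2. A rough bound.}
Since $d\ge1/3$ and $G\le1$, \eqref{eq:many} gives $G(t)\le Ct^{1/3}$ on
$[r,1]$. Use the symmetry of $\nu$, split $K$ at $\theta=r^{1/4}$, and apply
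\eqref{eq:rho}:
\begin{equation}\label{eq:rough}
\int|\rho-1|\,d\nu\le C\,G(r^{1/4})+Cr^{1/2}\le Cr^{1/12}.
\end{equation}
By \eqref{eq:key} we conclude that $d=1+O(r^{1/12})$. Thus in \eqref{eq:many} we
have $2^{nd}=(1+o(1))\,2^n$, uniformly in $t$.

\emph{Step 3. The large scale.}
Let $\Delta=\sup_{0\le t\le\pi}|G(t)-t/\pi|$. From \eqref{eq:one},
\eqref{eq:rough} and $d\to1$ we get, uniformly for $0\le t\le\pi/2$,
$$\tfrac12G(2t/\la)-o(1)\le G(t)\le\tfrac12G(2\la t)+o(1).$$
Since $\la\to1$ and $G=1$ on $(\pi,\infty)$, it follows that
$|G(t)-t/\pi|\le\frac12\Delta+o(1)$ on $[0,\pi/2]$. The same bound holds on
$(\pi/2,\pi]$, because by symmetry $1-G(t)$ is the right-hand limit of $G$ at
$\pi-t$. Hence $\Delta\le\frac12\Delta+o(1)$, that is, $\Delta\to0$.

This proves the claim for $1\le t\le\pi$. It also shows that both outer terms of
\eqref{eq:many} equal $(1+o(1))\,\tau/\pi$. By Step 2, the claim follows for
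$r\le t\le1$.
\end{proof}

\section{The limiting integral}\label{sec:integral}

For $\zeta\in\C\setminus[0,\infty)$ define
$$A(\zeta)=\int_0^\infty\big(|y-\zeta|^{-1/2}-y^{-1/2}\big)\,dy.$$
The integrand is $O(y^{-3/2})$ at infinity, so the integral converges absolutely.

\begin{prop}\label{prop:int}
If $\de\to0$ in $S_a$ and $\de/|\de|\to\zeta$, then
$$\frac1{\sqrt r}\int(\rho-1)\,d\nu\to\frac{A(\zeta)}{\pi\sqrt2}.$$
\end{prop}

\begin{proof}
By symmetry we may integrate $\rho(-x)-1$ instead of $\rho(x)-1$. Put
$s=\theta(x)/\sqrt r$ and $\sigma=\nu/\sqrt r$. Proposition~\ref{prop:G} shows
that
\begin{equation}\label{eq:sigma}
\sigma\{s<R\}\to R/\pi\ \text{ for fixed }R>0,\qquad
\sigma\{s<R\}\le R\ \text{ for all }R\ge1.
\end{equation}
Fix $R\ge1$. By \eqref{eq:rho} we have $|\rho(-x)-1|\le Cs^{-2}$. Summing over
the sets $\{2^kR\le s<2^{k+1}R\}$, $k\ge0$, we obtain
\begin{equation}\label{eq:tail}
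\int_{\{s\ge R\}}|\rho(-x)-1|\,d\sigma\le C/R.
\end{equation}

On $\{s<R\}$, \eqref{eq:theta} and Lemma~\ref{lem:geom}(1) give
$|1-x|/r=s^2/2+o(1)$ uniformly. By Lemma~\ref{lem:geom}(2) we may remove the
modulus: $(1-x)/r=s^2/2+o(1)$. (If $|1-x|<r^2$, both sides are $o(1)$.)
Moreover $\ve/r\to\zeta\notin[0,\infty)$ and $d\to1$. So, uniformly on
$\{s<R\}$,
$$\rho(-x)-1=H(s)+o(1),\qquad H(s):=\frac s{|s^2-2\zeta|^{1/2}}-1.$$
As $H$ is continuous, \eqref{eq:sigma} implies
$$\int_{\{s<R\}}(\rho(-x)-1)\,d\sigma\to\frac1\pi\int_0^RH(s)\,ds.$$
In view of \eqref{eq:tail} we can let $R\to\infty$. Finally, the substitution
$y=s^2/2$ gives $\int_0^\infty H(s)\,ds=A(\zeta)/\sqrt2$.
\end{proof}

\begin{lem}\label{lem:A}
For $\alpha\in(0,2\pi)$ we have
$A(e^{i\alpha})=2\sqrt6\,\pi\log2\cdot\Omega_{-2}(\alpha)$.
\end{lem}

\begin{proof}
Since $A(\bar\zeta)=A(\zeta)$, we may assume $\alpha\le\pi$. Put
$\ell=|y-e^{i\alpha}|$, so that $\ell^2=(y-\cos\alpha)^2+\sin^2\alpha$. Then
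$$\frac d{dy}\Big(2(y-\cos\alpha)\,\ell^{-1/2}-2\sqrt y\Big)
=\ell^{-1/2}-y^{-1/2}+\ell^{-5/2}\sin^2\alpha.$$
The function in the large brackets equals $-2\cos\alpha$ at $y=0$ and tends to
$0$ at infinity. Hence
$$A(e^{i\alpha})=2\cos\alpha-\sin^2\alpha\int_0^\infty\ell^{-5/2}\,dy.$$
This settles the case $\alpha=\pi$. For $\alpha<\pi$ substitute
$y=\cos\alpha-\sin\alpha\cot\beta$, $\alpha\le\beta<\pi$. Then
$\ell=\sin\alpha/\sin\beta$, and the subtracted term becomes
$\sqrt{\sin\alpha}\int_\alpha^\pi\sqrt{\sin\beta}\,d\beta$, in agreement with
\eqref{eq:Omega}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:exp}}]
We saw after Lemma~\ref{lem:geom} that $\de\notin\mc M$. Let $\de\to0$ in $S_a$
along a sequence with $\de/|\de|\to e^{i\alpha}$. We have
$2^{d-1}-1=(1+o(1))(d-1)\log2$ and $r=(1+o(1))|\de|/3$. So \eqref{eq:key},
Proposition~\ref{prop:int} and Lemma~\ref{lem:A} give
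$$\frac{d(\de)-1}{\sqrt{|\de|}}\to\frac{A(e^{i\alpha})}{\sqrt6\,\pi\log2}
=2\,\Omega_{-2}(\alpha).$$
Uniformity follows because $[a,2\pi-a]$ is compact and $\Omega_{-2}$ is
continuous.
\end{proof}

\section{Harmonic majorants and proof of the main theorem}\label{sec:proof}

It remains to justify differentiating the expansion in Theorem~\ref{thm:exp}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Choose $a\in(0,\pi)$ and an open disc $B\subset S_a$ centred at $v$. By
Theorem~\ref{thm:exp}, the disc $tB$ misses $\mc M$ for small $t>0$, and
$$V_t(\zeta):=\frac1{\sqrt t}\Big(\frac1{d(t\zeta)}-1\Big)\to
V(\zeta):=-2\,\Omega_{-2}(\arg\zeta)\sqrt{|\zeta|}$$
uniformly on $B$ as $t\to0^+$. Let $u$ be given by Lemma~\ref{lem:harm} for
$D=tB$ and $\de_0=tv$, and put $U_t(\zeta)=(u(t\zeta)-1)/\sqrt t$. This function
is harmonic on $B$, and
$$U_t\ge V_t,\qquad U_t(v)=V_t(v).$$
By (A) the difference $U_t-V_t$ is differentiable. It has a minimum at $v$, so
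\begin{equation}\label{eq:touch}
(U_t)'_v(v)=(V_t)'_v(v)=-\frac{\sqrt t\,d'_v(tv)}{d(tv)^2}.
\end{equation}

For small $t$ the functions $U_t$ have a common lower bound on $B$, and their
values at $v$ are bounded. By Harnack's inequality they are locally uniformly
bounded. Hence every sequence $t_n\to0^+$ has a subsequence along which $U_t$
converges locally uniformly, together with its derivatives, to a harmonic
function $U$.

In the limit $U\ge V$ and $U(v)=V(v)$. Thus the function
$$h\mapsto U((1+h)v)+2\,\Omega_{-2}(\alpha)\sqrt{1+h}$$
has a local minimum at $h=0$, which forces $U'_v(v)=-\Omega_{-2}(\alpha)$. This
value does not depend on the subsequence, so
$(U_t)'_v(v)\to-\Omega_{-2}(\alpha)$ as $t\to0^+$. Since $d(tv)\to1$, the
theorem follows from \eqref{eq:touch}.
\end{proof}

\end{document}
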